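\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}}
\def\proof{\noindent {\it{Proof.} \hskip 2pt}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\parskip 8pt

\begin{center}
{\large \bf A Two-sided Induction and the $q$-Log-convexity of

the Narayana Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm} \noindent{\bf Abstract.} We give a short elementary
proof of the theorem of Chen, Wang and Yang that the Narayana
polynomials $N_n(q)$ are strongly $q$-log-convex. We bound the
coefficients of $N_{m+1}(q)N_{n-1}(q)-N_m(q)N_n(q)$ from above as
well as from below, and the two bounds follow together from the
three-term recurrence by a single induction. The only input is the
product formula for the Narayana numbers. We also include a short
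deduction of the fact that the Narayana transformation preserves
log-convexity.

\noindent {\bf Keywords:} strong $q$-log-convexity, Narayana
polynomial, three-term recurrence, Narayana transformation.

\noindent {\bf AMS Classification:} 05A20, 05A10

\section{Introduction}

The purpose of this paper is to derive the strong $q$-log-convexity
of the Narayana polynomials, the main theorem of Chen, Wang and Yang
\cite{cwy}, directly from the definition of these polynomials.

A sequence $(a_n)_{n\geq 0}$ of positive numbers is log-convex when
$a_n^2\leq a_{n-1}a_{n+1}$ for every $n\geq 1$. For real polynomials
$f$ and $g$ in $q$, write $f\leq_q g$ when no coefficient of $g-f$ is
negative. A sequence $(f_n)_{n\geq 0}$ of polynomials is strongly
$q$-log-convex when
\[
f_mf_n\leq_q f_{m+1}f_{n-1}\qquad\mbox{for all } m\geq n\geq 1,
\]
and $q$-log-convex when this holds for $m=n$.

For $n\geq 1$, the Narayana numbers and the Narayana polynomials are
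\[
N(n,k)=\frac{1}{n}\binom{n}{k}\binom{n}{k+1},\qquad
N_n=N_n(q)=\sum_{k}N(n,k)q^k,
\]
where $N(n,k)=0$ unless $0\leq k\leq n-1$. As usual, $N_0=N(0,0)=1$.
Liu and Wang \cite{liuwang} conjectured that these polynomials are
$q$-log-convex, and that the associated linear transformation
preserves log-convexity. Both conjectures were settled in \cite{cwy},
the first in a stronger form.

\begin{theo}[Chen, Wang and Yang]\label{main}
The sequence $(N_n(q))_{n\geq 0}$ is strongly $q$-log-convex.
\end{theo}

\begin{theo}[Chen, Wang and Yang]\label{trans}
For every log-convex sequence $(a_k)_{k\geq 0}$ of positive numbers,
the numbers $b_n=\sum_{k=0}^nN(n,k)a_k$, $n\geq 0$, again form a
log-convex sequence.
\end{theo}

Theorem \ref{main} has been approached in three ways. The original
proof rests on Schur positivity and the Littlewood-Richardson rule,
a method which Chern and Shi \cite{chernshi} have extended to the
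Hoggatt polynomials. The second approach, due to Zhu \cite{zhu},
identifies $(N_n)_{n\geq 0}$ with the first column of an auxiliary
triangular array and studies the minors of that array. Through total
positivity or nonintersecting lattice paths it reaches all Hankel
minors; see Wang and Zhu \cite{wangzhu}, and P\'etr\'eolle, Sokal and
Zhu \cite{psz}. In the third approach, Gao and Liu \cite{gaoliu} show
that $N_{m+1}N_{n-1}-N_mN_n$ has no zeros in the open right
half-plane, so that its coefficients are of one sign. Related
estimates for Gegenbauer polynomials are given by Ding, Newton and
Zeng \cite[Section 3]{dnz}.

The proof below needs no symmetric functions, no auxiliary array or
path model, and no information on zeros. It works with the
three-term recurrence for $N_n$. The apparent obstacle to using this
recurrence coefficientwise is a factor $(1-q)^2$, which does not
respect the order $\leq_q$. Two-sided bounds survive it, however:
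\begin{equation}\label{eq-sign}
\mbox{if}\quad \pm f\leq_q g,\quad\mbox{then}\quad
\pm(1-q)^2f\leq_q(1+q)^2g.
\end{equation}
Here $\pm$ means that the inequality holds with both signs, and
\eqref{eq-sign} is clear from $(1-q)^2f=f+2q(-f)+q^2f$. We therefore
add an upper bound to the statement of Theorem \ref{main}, after
which the induction takes a few lines.

The closest earlier work is that of Gao and Liu \cite[Section
4]{gaoliu}. They start from the same recurrence, use the case $m=n$
of Lemma \ref{lemm-id} below in another normalization, and estimate
complex values in the region $|1-q|\leq|1+q|$. Inequality
\eqref{eq-sign} is a coefficientwise counterpart of that estimate.
Identities like Lemma \ref{lemm-id} are classical for Tur\'an
determinants, see Szwarc \cite{szwarc}, and two-sided inductions are
familiar for sequences of numbers, see \cite[Section 3]{liuwang}. Our
contribution is the coefficientwise two-sided inequality of Theorem
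\ref{theo-two} and its proof. The argument does not give the
location of the zeros or the positivity of larger Hankel minors.

Section 2 verifies two basic facts about the Narayana polynomials,
and Section 3 contains the proof of Theorem \ref{main}. Theorem
\ref{trans} is deduced in Section 4. The results of \cite{cwy} on the
$q$-Narayana numbers are independent of these two theorems and are
not considered here.

\section{Background on the Narayana Polynomials}

We need two properties of $N_n$. The first is a well-known
recurrence, see Sulanke \cite{sulanke}. One comparison of
coefficients proves both.

\begin{lemm}\label{lemm-basic}
For any $n\geq 1$, we have
\begin{equation}\label{eq-rec}
(n+2)N_{n+1}=(2n+1)(1+q)N_n-(n-1)(1-q)^2N_{n-1}
\end{equation}
and
\begin{equation}\label{eq-grow}
(1+q)N_n\leq_q N_{n+1}.
\end{equation}
\end{lemm}

\proof For $n\geq 1$ and integers $k,l$ with $k+l=n$, the product
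formula gives
\begin{equation}\label{eq-ratio}
\begin{aligned}
N(n,k)&=\frac{l(l+1)}{n(n+1)}\,N(n+1,k),\\
N(n,k-1)&=\frac{k(k+1)}{n(n+1)}\,N(n+1,k).
\end{aligned}
\end{equation}
The lemma holds for $n=1$, as $N_1=1$ and $N_2=1+q$. Let $n\geq 2$.
All polynomials involved have degree at most $n$, so take $0\leq
k\leq n$ and put $\theta=2kl/(n(n+1))\geq 0$. Write $[q^k]f$ for the
coefficient of $q^k$ in $f$. Applying \eqref{eq-ratio} once and
twice, respectively, we get
\begin{align*}
\frac{[q^k]\,(1+q)N_n}{N(n+1,k)}
&=\frac{l(l+1)+k(k+1)}{n(n+1)}=1-\theta,\\[5pt]
\frac{[q^k]\,(1-q)^2N_{n-1}}{N(n+1,k)}
&=\frac{l^2(l^2-1)-2kl(k+1)(l+1)+k^2(k^2-1)}{n^2(n^2-1)}\\
&=\frac{n^2(n^2-1)-2n(2n+1)kl}{n^2(n^2-1)}
=1-\frac{2n+1}{n-1}\,\theta.
\end{align*}
The first formula gives \eqref{eq-grow}, and eliminating $\theta$
between the two gives \eqref{eq-rec}. \qed

\section{The $q$-Log-convexity}

In this section we prove Theorem \ref{main} together with an
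inequality in the opposite direction. For $m\geq n\geq 1$, let
\[
D_{m,n}=N_{m+1}N_{n-1}-N_mN_n,\qquad d=3(m-n+1).
\]
Note that $d$ does not change when $(m,n)$ is replaced by
$(m-1,n-1)$.

\begin{lemm}\label{lemm-id}
For any $m\geq n\geq 2$, we have
\begin{equation}\label{eq-id}
(m+2)(2n-1)D_{m,n}-dN_mN_n=(1-q)^2B,
\end{equation}
where
\[
B=(2m+1)(n-2)D_{m-1,n-1}-dN_{m-1}N_{n-1}.
\]
\end{lemm}

\proof By \eqref{eq-rec},
\begin{align*}
(m+2)N_{m+1}&=(2m+1)(1+q)N_m-(m-1)(1-q)^2N_{m-1},\\
(n+1)N_{n}&=(2n-1)(1+q)N_{n-1}-(n-2)(1-q)^2N_{n-2}.
\end{align*}
Multiply the first equation by $(2n-1)N_{n-1}$ and the second by
$(2m+1)N_m$, and subtract. The terms with $1+q$ cancel. What remains
is \eqref{eq-id}, because
\begin{align*}
(2m+1)(n+1)&=(m+2)(2n-1)+d,\\
(m-1)(2n-1)&=(2m+1)(n-2)+d.
\end{align*}
This proves the lemma. \qed

\begin{theo}\label{theo-two}
For any $m\geq n\geq 2$, we have
\begin{equation}\label{eq-two}
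0\leq_q (m+2)(2n-1)D_{m,n}\leq_q 2dN_mN_n.
\end{equation}
\end{theo}

For example, when $(m,n)$ is $(2,2)$, $(3,2)$ or $(3,3)$, the theorem
reads
\begin{gather*}
0\leq_q 12q\leq_q 6(1+2q+q^2),\\
0\leq_q 15(2q+2q^2)\leq_q 12(1+4q+4q^2+q^3),\\
0\leq_q 25(q+q^2+q^3)\leq_q 6(1+6q+11q^2+6q^3+q^4).
\end{gather*}

\noindent{\it Proof of Theorem \ref{theo-two}.} We argue by induction
on $n$. First,
\[
0\leq_q(2m+1)(n-2)D_{m-1,n-1}\leq_q 2dN_{m-1}N_{n-1}.
\]
For $n=2$ this holds because the middle term is zero. For $n\geq 3$
it follows from \eqref{eq-two} for the pair $(m-1,n-1)$, since
$0\leq (2m+1)(n-2)\leq(m+1)(2n-3)$. Subtracting $dN_{m-1}N_{n-1}$
throughout, we obtain $\pm B\leq_q dN_{m-1}N_{n-1}$. Now
\eqref{eq-sign} and \eqref{eq-grow} give
\[
\pm(1-q)^2B\;\leq_q\; d\cdot(1+q)N_{m-1}\cdot(1+q)N_{n-1}
\;\leq_q\; dN_mN_n.
\]
By \eqref{eq-id}, this is exactly \eqref{eq-two}. \qed

\noindent{\it Proof of Theorem \ref{main}.} We must show that
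$0\leq_q D_{m,n}$ for $m\geq n\geq 1$. For $n\geq 2$ this is the
first inequality in \eqref{eq-two}. For $n=1$ we have
$D_{m,1}=N_{m+1}-N_m$, and \eqref{eq-grow} applies. \qed

\textbf{Remark.} Some authors use $qN_n$ in place of $N_n$ for
$n\geq 1$, and keep $N_0=1$. The differences then become $q^2D_{m,n}$
for $n\geq 2$ and $q(N_{m+1}-qN_m)$ for $n=1$, so \eqref{eq-two} and
\eqref{eq-grow} cover that convention as well.

\section{The Narayana transformation}

For completeness we deduce Theorem \ref{trans}. The deduction follows
the sign change method of \cite{liuwang} and \cite{cwy}, and the
quotient in the next proof is the one considered by Chern and Shi
\cite[Lemma 2.1]{chernshi}. Fix $n\geq 2$ and $r\geq 0$. For $0\leq
k\leq r$, let
\begin{align*}
\alpha_k={}&N(n+1,k)N(n-1,r-k)+N(n-1,k)N(n+1,r-k)\\
&-2N(n,k)N(n,r-k),
\end{align*}
so that $\alpha_k=\alpha_{r-k}$.

\begin{lemm}\label{lemm-sign}
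If $\alpha_h<0$ and $h\leq k\leq r-h$, then $\alpha_k<0$.
\end{lemm}

\proof Since $\alpha_h<0$, we have $N(n,h)N(n,r-h)>0$, and so
$r-h\leq n-1$. Hence $x=n-k$ and $y=n-r+k$ are at least $1$
throughout the interval $h\leq k\leq r-h$, and their sum $s=2n-r$ is
constant. By \eqref{eq-ratio},
\begin{equation}\label{eq-quot}
\frac{\alpha_k}{N(n,k)N(n,r-k)}=\frac{n+1}{n-1}
\left(\frac{y(y-1)}{x(x+1)}+\frac{x(x-1)}{y(y+1)}\right)-2.
\end{equation}
The first fraction in the parentheses is the product of $s/x-1$ and
$s/(x+1)-1$. Both factors are nonnegative, decreasing and convex for
$1\leq x\leq s-1$, so their product is convex. By symmetry the second
fraction is convex too. Thus the right-hand side of \eqref{eq-quot}
is a convex function of $k$. It is negative at $k=h$ and at $k=r-h$,
hence also in between. \qed

\noindent{\it Proof of Theorem \ref{trans}.} We have $b_0=b_1=a_0$
and $b_2=a_0+a_1$, so $b_1^2\leq b_0b_2$. For $n\geq 2$, the number
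$2(b_{n-1}b_{n+1}-b_n^2)$ is the sum over $r\geq 0$ of
\[
S_r=\sum_{k=0}^r\alpha_kw_k,\qquad\mbox{where } w_k=a_ka_{r-k}.
\]
We show that each $S_r$ is nonnegative. This is clear if no
$\alpha_k$ is negative. Otherwise let $h$ be the least index with
$\alpha_h<0$. By symmetry and Lemma \ref{lemm-sign}, $\alpha_k<0$
precisely when $h\leq k\leq r-h$. Log-convexity makes the symmetric
sequence $(w_k)$ weakly decreasing for $k\leq r/2$. Therefore
$\alpha_k(w_k-w_h)\geq 0$ for every $k$, and Theorem \ref{main} gives
\[
S_r\geq w_h\sum_{k=0}^r\alpha_k=2w_h\,[q^r]D_{n,n}\geq 0,
\]
as required. \qed

\end{document}
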